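\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{conj}[lemm]{Conjecture}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{mainlemma}{Main Lemma}
\newcommand{\partn}[1]{{\smallskip\noindent\textbf{#1.}}}
\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\mk}{\mathfrak{m}_k}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Berk}{\mathsf{P}^1}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Parabolic points of rational maps]{Parabolic points of postcritically infinite rational maps are isolated in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic periodic points of rational maps over an ultrametric field of characteristic~$p>0$. Lindahl and Rivera-Letelier conjectured that such points are isolated as periodic points, and proved it for generic germs. We prove the conjecture for every rational map that is not postcritically finite, and for every rational map of degree less than~$p$, with no hypothesis on the periodic point. Some restriction on the map is necessary: for every~$p$ we give an explicit polynomial with four terms whose parabolic fixed point is accumulated by periodic points. The main technical result is that a cycle of multiplier~$1$ of a postcritically infinite map has bounded multiplicity and a bounded number of Galois conjugates.
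\end{abstract}

\maketitle

\section{Introduction}
This article concerns the periodic points that a rational map can have near a parabolic cycle, when the ground field is ultrametric and of positive characteristic. A periodic point~$z_0$ of minimal period~$n$ of a map~$f$ is \emph{parabolic} if its multiplier $(f^n)'(z_0)$ is a root of unity. It is \emph{isolated} if it has a neighborhood containing no other periodic point.

Over an ultrametric field of characteristic zero, every indifferent periodic point of a rational map of degree at least two is isolated, see~\cite{HY83,Riv03}. In positive characteristic, Lindahl and Rivera-Letelier proved this for the indifferent points that are not parabolic~\cite[Corollary~1.1]{LRLa}, and proposed the following for the remaining case.

\begin{conj}[\cite{LRLa}, Conjecture~1.2]\label{c:LRL}
Over an ultrametric field of positive characteristic, a parabolic periodic point of an analytic map is isolated, unless some iterate of the map is the identity near it.
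\end{conj}

In~\cite{LRLb} they proved the conjecture for minimally ramified germs, which are generic among those with a given multiplier. Generic germs with a fixed point of higher multiplicity were treated by Lindahl and Nordqvist~\cite{LN18}, Nordqvist and Rivera-Letelier~\cite{NRL20}, and Nordqvist~\cite{Nor21}. Each of these results assumes that an explicit polynomial in the first coefficients of the germ is nonzero. For a given rational map, it is not clear how to check such a condition at all of its parabolic cycles.

Our main result replaces these local conditions by a single global one. Throughout, $p$ is a prime number and $(k,|\cdot|)$ is an algebraically closed field of characteristic~$p$, complete for a nontrivial ultrametric norm. A rational map with a parabolic cycle is separable, so it has finitely many critical points. It is \emph{postcritically finite} if each of them has a finite forward orbit, and \emph{postcritically infinite} otherwise.

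\begin{maintheorem}
Let~$f$ be a postcritically infinite separable rational map of degree at least two with coefficients in~$k$. Then every parabolic periodic point of~$f$ is isolated.
\end{maintheorem}

Together with~\cite[Corollary~1.1]{LRLa}, this shows that only the repelling periodic points of such a map can be accumulated by periodic points. There is no assumption on the degree, on wild ramification, or on the field of definition. We now turn to postcritically finite maps, for which the answer depends on the degree.

\subsection{Maps of small degree}
\begin{theoalph}\label{t:small}
Let~$f$ be a rational map with coefficients in~$k$ such that $2\le\deg(f)<p$. Then every parabolic periodic point of~$f$ is isolated.
\end{theoalph}

In particular, a rational map with integer degree~$d$ can violate Conjecture~\ref{c:LRL} only in the finitely many characteristics $p\le d$.

\subsection{A polynomial with small cycles}
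The hypotheses of the Main Theorem and of Theorem~\ref{t:small} cannot be removed.

\begin{theoalph}\label{t:example}
Let~$t$ in~$k$ satisfy $0<|t|<1$, put $\Lambda:=(2p-1)p^4$, and consider the polynomial
\[
f(z):=z+z^{\Lambda}+t\,z^{p^3}\bigl(z^{p^{12}+\Lambda}+z^{p^{13}+1}\bigr)^{p^{18}}.
\]
Then every open subinterval of~$(0,1)$ contains the norm of a periodic point of~$f$. In particular, the parabolic fixed point~$0$ is not isolated.
\end{theoalph}

The only critical point of this polynomial is~$\infty$. Thus, in every positive characteristic, Conjecture~\ref{c:LRL} fails for a polynomial defined over~$\Fp[t]$. We have not tried to minimize the degree, and we do not classify the postcritically finite maps for which the conjecture fails.

\subsection{Strategy and organization}
The proof of the Main Theorem combines a local and a global argument. In~\S\ref{s:local} we show that if a parabolic point is not isolated, then its lower ramification numbers grow quickly and all the nearby cycles have multiplier~$1$. A height estimate then forces these cycles to have a large multiplicity or many Galois conjugates. The Main Lemma, stated in~\S\ref{s:reduction}, excludes both possibilities for a postcritically infinite map. The Main Theorem and Theorem~\ref{t:small} are deduced from it in the same section.

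The Main Lemma is proved in~\S\ref{s:main}. We compare multipliers with the Lyapunov exponent at a suitable place, using equidistribution. This idea is used in characteristic zero by Huguin~\cite{Hug23} and by Ji, Xie and Zhang~\cite{JXZ}. Here we have no freedom to choose the cycles, and they may come very close to a critical point. This is the difficulty met in Ih's conjecture on integral preperiodic points~\cite{BIR08}, and most of~\S\ref{s:main} is devoted to it.

Theorem~\ref{t:example} is proved in~\S\ref{s:example}, which is independent of the other sections.

\section{Ramification and heights}\label{s:local}
In~\S\ref{ss:fast} we study a parabolic germ that is not isolated. In~\S\ref{ss:green} and~\S\ref{ss:heights} we gather the facts we need from potential theory and from the theory of heights. Denote by~$\Ok$ the ring of integers of~$k$ and by~$\mk$ its maximal ideal.

\subsection{Fast parabolic points}\label{ss:fast}
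Let $\varphi(z)=z+O(z^2)$ be a power series in~$k[[z]]$, no iterate of which is the identity. For $n\ge0$ define the \emph{lower ramification number}~$i_n$ and the coefficient $\delta_n\neq0$ by
\[
\Delta_n(z):=\varphi^{p^n}(z)-z=\delta_nz^{i_n+1}+\cdots.
\]
We say~$\varphi$ is \emph{fast} if $i_n/p^n\to+\infty$. A periodic point~$w$ of a map~$f$ is \emph{fast} if it has a period~$m$ such that $(f^m)'(w)=1$ and the germ of~$f^m$ at~$w$ is fast. This property is algebraic, so it is preserved by Galois conjugation.

The assertion about~$i_n$ in the following lemma is of a known type, see~\cite{Kea92,LS98,Win04}. We also need to follow the coefficients~$\delta_n$.

\begin{lemm}\label{l:slow}
If~$\varphi$ is not fast, then for every large~$n$ we have
\[
i_{n+2}-i_{n+1}=p(i_{n+1}-i_n)
\quad\text{and}\quad
\delta_{n+2}/\delta_{n+1}=(\delta_{n+1}/\delta_n)^p.
\]
In particular, $i_n=O(p^n)$ and $\log|\delta_n|=O(p^n)$.
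\end{lemm}

\begin{proof}
Consider the operators $T_nh:=h\circ\varphi^{p^n}-h$ and $\xi_nh:=\Delta_nh'$. Both raise the order of a power series by at least~$i_n$, and their difference raises it by at least~$2i_n$. Since $T_{n+1}=T_n^p$, we have $i_{n+1}\ge pi_n$ and
\begin{equation}\label{e:flow}
\Delta_{n+1}=\xi_n^p(z)+O\bigl(z^{(p+1)i_n+1}\bigr).
\end{equation}
The operator~$\xi_n^p$ is a derivation commuting with~$\xi_n$. So $\xi_n^p=\omega\xi_n$ for some~$\omega$ in~$k((z))$ with $\xi_n\omega=0$.

As~$\varphi$ is not fast, there is~$n$ such that $i_{n+1}<(p+\frac12)i_n$. By~\eqref{e:flow}, the leading term of~$\omega$ is $(\delta_{n+1}/\delta_n)z^{i_{n+1}-i_n}$, and $\xi_{n+1}-\omega\xi_n$ raises the order by at least $(p+1)i_n$. Note that $(\omega\xi_n)^p=\omega^{p+1}\xi_n$. Using~\eqref{e:flow} with~$n+1$ in place of~$n$, and $2i_{n+1}\ge(p+1)i_n$, we get
\[
\Delta_{n+2}=\omega^{p+1}\Delta_n+O\bigl(z^{(p-1)i_{n+1}+(p+1)i_n+1}\bigr).
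\]
The first term has order $(p+1)i_{n+1}-pi_n+1$, which by our choice of~$n$ is less than that of the error. This gives both identities for this~$n$. Moreover $i_{n+2}-pi_{n+1}=i_{n+1}-pi_n<\frac12i_{n+1}$, so we can continue by induction.
\end{proof}

\begin{lemm}\label{l:fast}
Suppose~$\varphi$ is in~$\Ok[[z]]$ and~$0$ is not isolated. Then~$\varphi$ is fast. Moreover, every periodic point of~$\varphi$ in~$\mk$ is fast, its multiplier is~$1$, and its minimal period is a power of~$p$.
\end{lemm}

\begin{proof}
By~\cite[Lemmas~2.3 and~2.4]{LRLb}, a nonzero periodic point~$w$ in~$\mk$ has minimal period~$p^m$ for some $m\ge0$, and
\[
|w|\ge|\delta_0|\ \text{ if } m=0,\qquad |w|\ge|\delta_m/\delta_{m-1}|^{1/p^m}\ \text{ if } m\ge1.
\]
If~$\varphi$ were not fast, then~$0$ would be isolated by Lemma~\ref{l:slow}.

Fix such a point~$w$ and put $r:=|w|$. We have $|\Delta_n|\le r^{i_n+1}$ on the disk $|z|\le r$. So the coefficient~$b_{n,j}$ of $(z-w)^j$ in~$\Delta_n$ satisfies $|b_{n,j}|r^j\le r^{i_n+1}$. If~$\lambda$ is the multiplier of~$w$, then $b_{n,1}=(\lambda-1)^{p^{n-m}}$ for $n\ge m$. Since $i_n/p^n\to+\infty$, it follows that $\lambda=1$. If~$w$ were not fast, then by Lemma~\ref{l:slow} the first nonzero coefficient~$b_{n,j}$ would satisfy $\log(|b_{n,j}|r^j)=O(p^n)$, which is impossible for the same reason.
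\end{proof}

\subsection{Green functions}\label{ss:green}
Let~$K$ be an algebraically closed and complete ultrametric field, and~$f$ a separable rational map of degree $d\ge2$ over~$K$. For points $x,y$ of~$\PP(K)$ with lifts $X,Y$ in~$K^2$, denote by $[x,y]:=|X\wedge Y|/(\|X\|\,\|Y\|)$ the chordal distance, where~$\|\cdot\|$ is the maximum norm.

Choose a homogeneous lift~$F$ of~$f$ of resultant~$1$. Let $c_1,\dots,c_{2d-2}$ be the critical points, repeated according to multiplicity. Choose lifts~$C_j$ of them such that the homogenized Wronskian of~$F$ is $\prod_jX\wedge C_j$. Put
\[
\gamma(x):=\log\|F(X)\|-d\log\|X\|,\qquad u:=\sum_{j\ge0}d^{-j-1}\gamma\circ f^j,
\]
\[
g(x,y):=-\log[x,y]+u(x)+u(y).
\]
The function~$\gamma$ is bounded and constant on the balls of some fixed radius, and~$f$ is Lipschitz. Hence~$u$ is H\"older continuous. The logarithm of the spherical derivative of~$f$ is
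\begin{equation}\label{e:ell}
\ell(x)=\sum_j\log[x,c_j]+\sum_j\log\|C_j\|-2\gamma(x).
\end{equation}
The functions $\gamma$, $u$ and $[\cdot,c_j]$ extend continuously to the Berkovich projective line~$\Berk$. Let~$\mu$ be the equilibrium measure of~$f$ on~$\Berk$. We use the following results.
\begin{enumerate}
\item[I.] The measure~$\mu$ satisfies $f^*\mu=d\cdot\mu$, and it is invariant and mixing. If it has an atom, then~$f$ is conjugate to a map with good reduction \cite[Th\'eor\`emes~A and~E]{FRL10}.
\item[II.] For every~$y$ in~$\PP(K)$ we have $\int g(\cdot,y)\dd\mu=0$ \cite[\S10.2]{BR10}.
\item[III.] There is~$C>0$ such that $\sum_{x\neq y\in G}g(x,y)\ge-CN\log N$ for every set~$G$ of $N\ge2$ points of~$\PP(K)$ \cite[Theorem~1.1]{Bak06}.
\end{enumerate}
By~II and the identity $\gamma=d\cdot u-u\circ f$, the Lyapunov exponent of~$\mu$ is
\begin{equation}\label{e:chi}
\chi:=\int\ell\dd\mu=\sum_j\bigl(u(c_j)+\log\|C_j\|\bigr).
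\end{equation}

\subsection{Heights}\label{ss:heights}
Now let~$f$ be defined over~$k$. Fix an infinite finitely generated subfield~$L$ of~$k$ over which~$F$ and the~$C_j$ are defined. It is the function field of a normal projective variety over~$\Fp$, whose prime divisors we call \emph{places}. For a place~$v$ put $|x|_v:=\exp(-\deg(v)\ord_v(x))$, where $\deg(v)\ge1$ is the degree in a fixed projective embedding. These norms satisfy the product formula, and so do their extensions to the perfect closure of~$L$. Since~$\Fp$ is finite, there are only finitely many~$x$ in~$L$ whose height $h(x):=\sum_v\log^+|x|_v$ is below a given bound.

For each~$v$, embed~$\overline L$ in the completion~$\mathbb{C}_v$ of an algebraic closure of~$L_v$. We add a subscript~$v$ to the objects of~\S\ref{ss:green} for $K=\mathbb{C}_v$. For all but finitely many~$v$ we have $\gamma_v=u_v=0$, $g_v\ge0$, and $\|C_j\|_v=1$ for every~$j$.

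By~\eqref{e:chi}, $\sum_v\chi_v$ is the sum of the canonical heights of the critical points. These heights are nonnegative, and by the finiteness above they vanish only at preperiodic points. Hence
\begin{equation}\label{e:positive}
\text{if~$f$ is postcritically infinite, then $\chi_v>0$ for some~$v$.}
\end{equation}

Let~$G$ be a Galois invariant set of $N\ge2$ periodic points. The product formula gives $\sum_v\sum_{x\neq y\in G}g_v(x,y)=0$. So by~III there is $C>0$, independent of~$G$, such that for every~$v$
\begin{equation}\label{e:energy}
\sum_{x\neq y\in G}g_v(x,y)\le CN\log N.
\end{equation}
Finally, we use the equidistribution theorem \cite[Theorem~10.24]{BR10}, applied over the perfect closure of~$L$.
\begin{enumerate}
\item[IV.] Along every sequence of such sets~$G$ with $N\to+\infty$, the uniform probability measure on~$G$ converges weakly to~$\mu_v$, for every~$v$.
\end{enumerate}

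\section{A reduction}\label{s:reduction}
In this section we deduce the Main Theorem and Theorem~\ref{t:small} from the following result, whose proof is given in~\S\ref{s:main}.

\begin{mainlemma}
Let~$f$ and~$L$ be as in~\S\ref{ss:heights}, and suppose~$f$ is postcritically infinite. Then there is $C>0$ with the following property. Let~$w$ be a periodic point of minimal period~$n$ and multiplier~$1$. Denote by~$M$ its multiplicity as a fixed point of~$f^n$, and by~$N$ the number of points in the union of the Galois conjugates over~$L$ of its cycle. Then $MN\le Cn$.
\end{mainlemma}

\subsection{Proof of the Main Theorem assuming the Main Lemma}
Suppose a parabolic point of the postcritically infinite map~$f$ is not isolated. After replacing~$f$ by an iterate and changing coordinates, we may assume that this point is~$0$, that $f(0)=0$ and $f'(0)=1$, that~$\infty$ is a critical point, and that $f=P/Q$ with $P,Q$ in~$\Ok[z]$ and $Q(0)=1$. Then Lemma~\ref{l:fast} applies to the Taylor series of~$f$ at~$0$. Choose~$L$ so that it also contains the coefficients of~$P$ and~$Q$.

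Let~$w$ be a periodic point in $\mk\setminus\{0\}$ close to~$0$. Its multiplier is~$1$ and its minimal period is $n=p^m$, where $m\to+\infty$ as $w\to0$. Let~$G$ be the union of the conjugates of its cycle, and $N:=\#G$. All the points of~$G$ have the same degree of inseparability~$\iota$ over~$L$, and~$\iota$ is at most the multiplicity of~$w$ as a fixed point of~$f^n$. So $\iota N\le Cn$ by the Main Lemma. Consider the elements of~$L^*$
\[
\theta:=\prod_{x\in G}x^{\iota}\quad\text{and}\quad\theta':=\prod_{x\in G}\bigl(f^{n/p}(x)-x\bigr)^{\iota}.
\]

Since~$\infty$ is critical, \eqref{e:ell} gives constants~$B_v\ge0$ such that $\ell_v(x)\le B_v-\log^+|x|_v$ for every~$x$. Let~$\Sigma$ be a finite set of places outside of which we can take $B_v=0$ and the coefficients of~$P$ and~$Q$ are integral. Every cycle in~$G$ has multiplier~$1$, so $\sum_{x\in G}\ell_v(x)=0$, and therefore
\begin{equation}\label{e:integral}
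\sum_{x\in G}\log^+|x|_v\le B_vN.
\end{equation}
The same argument applies to the norm of~$k$. Since the~$n$ points of the cycle of~$w$ have norm~$|w|$, there is~$C'$ independent of~$w$ such that
\begin{equation}\label{e:theta}
h(\theta)\le C'n,\qquad h(\theta')\le C'n,\qquad\log|\theta|\le n\log|w|+C'n.
\end{equation}

On the group of $\Sigma$-units of~$L$, the homomorphism $x\mapsto(\ord_v(x))_{v\in\Sigma}$ has a finite kernel. Hence $\log|x|$ is a linear function of this vector, and $\bigl|\log|x|\bigr|$ is bounded by a constant times~$h(x)$. So by~\eqref{e:theta}, if~$|w|$ is small enough, then~$\theta$ is not a $\Sigma$-unit. By~\eqref{e:integral}, there is thus a place~$v$ outside~$\Sigma$ such that $\log|\theta|_v\le-1$ and $|x|_v\le1$ for every~$x$ in~$G$.

The Taylor series of~$f$ at~$0$ is $v$-integral. So for every~$x$ in~$G$ we have
\[
|f^{n/p}(x)-x|_v\le|x|_v^{i_{m-1}};
\]
this is trivial if $|x|_v=1$. Taking the product, we obtain
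\[
i_{m-1}\le-\log|\theta'|_v\le h(\theta')\le C'p^m.
\]
For large~$m$ this contradicts the fact that~$0$ is fast.
\qed

\subsection{Proof of Theorem~\ref{t:small} assuming the Main Lemma}
Suppose $2\le d:=\deg(f)<p$ and that some parabolic point of~$f$ is not isolated. By the Main Theorem~$f$ is postcritically finite, and by Lemma~\ref{l:fast} it has infinitely many fast periodic points. We show in parts~1 and~2 that~$f$ is conjugate to a map with good reduction at every place~$v$ of~$L$, and obtain a contradiction in part~3.

Let~$\mathcal P$ be a finite forward invariant subset of~$\PP(\overline L)$ that has at least three points and contains the critical points. Let~$\mathcal T$ be its convex hull in the Berkovich line over~$\mathbb{C}_v$, and~$V$ the union of~$\mathcal P$ and the set of branch points of~$\mathcal T$. The components of $\Berk\setminus V$ are open disks and open annuli, where we count punctured disks as annuli.

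A connected finite \'etale cover of degree less than~$p$ has a Galois closure of degree prime to~$p$. So such a cover of a disk is an isomorphism, and such a cover of an annulus is an annulus~\cite[Theorems~6.3.2 and~6.3.5]{Ber93}. Since $f(\mathcal P)\subset\mathcal P$, it follows by induction that the iterated preimages of a disk disjoint from~$\mathcal P$ are unions of disks disjoint from~$\mathcal P$, each mapped isomorphically. Likewise, those of an annulus disjoint from~$\mathcal P$ are unions of annuli disjoint from~$\mathcal P$.

\partn{1}
Let~$w$ be a fast point outside~$\mathcal P$, and~$\varphi$ an iterate of~$f$ whose germ at~$w$ is tangent to the identity and fast. We prove that~$\varphi$ maps the component~$U$ of $\Berk\setminus V$ containing~$w$ isomorphically onto itself.

Let~$D$ be the component of $\Berk\setminus\mathcal T$ containing~$w$. The component of $\varphi^{-1}(D)$ containing~$w$ is a disk disjoint from~$\mathcal P$, so it is contained in~$D$. It is mapped isomorphically onto~$D$ and $\varphi'(w)=1$, so it is equal to~$D$. This proves the assertion if $U=D$.

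Otherwise~$U$ is an annulus containing the boundary point~$\xi$ of~$D$, which is fixed by~$\varphi$. The component~$U'$ of $\varphi^{-1}(U)$ containing~$w$ is an annulus that contains~$\xi$ and is disjoint from~$\mathcal P$. At a point of an annulus at most two directions meet its complement, so~$U'$ is disjoint from~$V$, and $U'\subset U$. Since~$\xi$ is in~$\mathcal T$, both components of the complement of~$U'$ meet~$\mathcal P$. So there is a coordinate~$z$ in which $w=1$ and both~$U$ and~$U'$ are annuli centered at~$0$.

As~$\varphi$ has no zeros or poles in~$U'$ and $\varphi(1)=1$, there is an integer~$m$ such that $|\varphi(z)/z^m-1|_v<1$ on~$U'$. Thus the Taylor series of~$\varphi$ at~$1$ is integral and reduces to that of~$z^m$. From $\varphi'(1)=1$ we get $m\equiv1\pmod p$. Suppose $m\neq1$. Since~$p$ is odd, the multiplicity of~$1$ as a fixed point of $z^{m^{p^j}}$ is $p^{\ord_p(m-1)+j}$. This bounds its multiplicity as a fixed point of~$\varphi^{p^j}$, contradicting that~$w$ is fast. So $m=1$. Then~$\varphi$ is injective on~$U'$ and preserves~$|z|_v$, and therefore $U'=U$.

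\partn{2}
For~$U$ as in part~1, Fact~I gives $\mu_v(U)=\mu_v(U)/\deg(\varphi)$. So~$U$ is disjoint from the support of~$\mu_v$. The union of~$V$ and all these components is a closed set that contains every fast point. By~IV it contains the support of~$\mu_v$. Thus~$\mu_v$ is supported on the finite set~$V$, and by~I the map~$f$ is conjugate over~$\mathbb{C}_v$ to a map with good reduction.

\partn{3}
The moduli space of rational maps of degree~$d$ is an affine scheme of finite type over~$\mathbb Z$, whose geometric points are the conjugacy classes~\cite{Sil98}. By part~2, the coordinates of the class of~$f$ are elements of~$L$ that are integral at every place. They are therefore algebraic over~$\Fp$, and~$f$ is conjugate to a map defined over~$\overline{\mathbb F}_p$. The periodic points of such a map lie in $\PP(\overline{\mathbb F}_p)$, so any two of them are at chordal distance~$1$. This contradiction proves the theorem.
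\qed

\section{Cycles of multiplier one}\label{s:main}
This section contains the proof of the Main Lemma. By~\eqref{e:positive} we can fix a place~$v$ such that $\chi_v>0$. We work over~$\mathbb{C}_v$ and omit the subscript~$v$. The letter~$C$ denotes constants that depend only on $f$, $L$ and~$v$. Fix a H\"older exponent $\alpha\in(0,1]$ of~$u$, and a Lipschitz constant $\lambda\ge e$ of~$f$.

Choose an isometric coordinate centered at each point. In those centered at~$x$ and~$f(x)$, the map~$f$ is given on $|z|<1/\lambda$ by a series $\sum_{j\ge1}a_jz^j$ with $|a_j|\le\lambda^j$ and $|a_1|=e^{\ell(x)}$. The degree of~$f$ on a closed ball $\overline B(x,r)$ with $r<1/\lambda$ is the largest index~$j$ maximizing $|a_j|r^j$. It is at most~$d$, and such degrees multiply under composition. If~$x$ is not critical, put
\begin{equation}\label{e:rho}
\rho(x):=\inf_{j\ge2}|a_1/a_j|^{1/(j-1)}\ge\lambda^{-2}e^{\ell(x)}.
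\end{equation}
Suppose $r\le\rho(x)$ and $r<1/\lambda$. Then~$f$ maps $\overline B(x,r)$ onto $\overline B(f(x),re^{\ell(x)})$, with degree~$1$ if and only if $r<\rho(x)$, and the open ball $B(x,r)$ contains no critical point.

The following lemma uses the regularization method of~\cite{FRL06}.

\begin{lemm}\label{l:pairs}
For every Galois invariant set~$G$ of $N\ge2$ periodic points and every~$\varepsilon$ in~$(0,1)$,
\[
\sum_{x\neq y\in G}\log^+\frac{\varepsilon}{[x,y]}\le C\Bigl(N\log N+N\log\frac1\varepsilon+N^2\varepsilon^\alpha\Bigr).
\]
\end{lemm}

\begin{proof}
By continuity we may assume~$\varepsilon$ is in the value group. The residue field is infinite. So we can replace each~$x$ in~$G$ by~$m$ points of $\overline B(x,\varepsilon)$, in such a way that two distinct points coming from~$x$ and~$y$ are at distance $\max\{\varepsilon,[x,y]\}$. Apply~III to these~$mN$ points, divide by~$m^2$, and let $m\to+\infty$. This gives
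\[
\sum_{x,y\in G}\bigl(-\log\max\{\varepsilon,[x,y]\}+u(x)+u(y)\bigr)\ge-CN^2\varepsilon^\alpha.
\]
The terms with $x=y$ contribute at most $N\log(1/\varepsilon)+CN$. Subtracting the remaining terms from~\eqref{e:energy} proves the lemma.
\end{proof}

\begin{lemm}\label{l:visits}
Let~$G$ be a Galois invariant union of cycles of multiplier~$1$, with $N\ge2$ points. Let~$c$ be a critical point. Then for every $R\ge C$, the number~$m(R)$ of points of~$G$ in $\overline B(c,e^{-R})$ satisfies
\[
m(R)\le1+\frac CR\Bigl(\sqrt{N\log N}+Ne^{-\alpha R/4}\Bigr).
\]
\end{lemm}

\begin{proof}
Put $B:=\overline B(c,e^{-R})$ and $\kappa:=1/(2\log\lambda)$, and assume $m:=m(R)\ge1$. Since~$c$ is critical, the diameter of~$f(B)$ is at most $\lambda^2e^{-2R}$. So for $1\le i\le\kappa R$ the diameter of~$f^i(B)$ is at most $\lambda^2e^{-3R/2}<e^{-R}$. If~$f^i(B)$ intersected~$B$, then~$f^i$ would be a strict contraction of~$B$, and every periodic point in~$B$ would be attracting. Hence $f^i(B)$ is disjoint from~$B$.

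As~$f$ permutes~$G$, the sets $f^i(B\cap G)$ with $0\le i\le\kappa R$ are pairwise disjoint. Each has~$m$ points and diameter at most~$e^{-R}$. Lemma~\ref{l:pairs} with $\varepsilon=\max\{e^{-R/2},N^{-1/\alpha}\}$ gives
\[
\kappa R\cdot m(m-1)\cdot R/2\le C\bigl(N\log N+N^2e^{-\alpha R/2}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Lemma]
Suppose there is a sequence of cycles of multiplier~$1$ along which $MN/n\to+\infty$. There are finitely many cycles of each length, so~$n$ and~$N$ tend to infinity. Denote by~$G$ the union of the conjugates of the cycle. All the limits below are taken along this sequence. Note that the sum of~$\ell$ over each cycle in~$G$ is zero.

\partn{1}
Let~$E$ be the set of points of~$G$ at distance at most $\exp(-N^{2/3})$ from a critical point. By Lemma~\ref{l:visits}, for large~$N$ it has at most $2d-2$ elements. For $R>0$ put
\[
\ell_R(x):=\ell(x)+\sum_j\log^+\frac{e^{-R}}{[x,c_j]}.
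\]
By~\eqref{e:ell} this defines a continuous function on~$\Berk$, and $\ell_R\ge\ell$. Integrating the bound of Lemma~\ref{l:visits} between~$R$ and~$N^{2/3}$, we obtain for each large~$R$
\begin{equation}\label{e:loss}
\sum_{x\in G\setminus E}\bigl(\ell_R(x)-\ell(x)\bigr)\le CNe^{-\alpha R/4}+o(N).
\end{equation}
By~IV we have $\liminf\frac1N\sum_{x\in G}\ell_R(x)\ge\chi$. Since~$R$ is arbitrary, \eqref{e:loss} implies that the sum of~$\ell$ over $G\setminus E$ is at least $(\chi-o(1))N$. The sum over~$G$ is zero, so for large~$N$ there is~$x_*$ in~$E$ such that
\begin{equation}\label{e:deep}
\ell(x_*)\le-\chi N/(2d).
\end{equation}
The function~$\ell$ is bounded from above and its sum over the cycle of~$x_*$ is zero. Hence $N\le Cn$, and therefore $M\to+\infty$.

\partn{2}
We prove that, uniformly over all orbit segments $x,\dots,f^{s-1}(x)$ contained in $G\setminus E$ with $s\le n$,
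\begin{equation}\label{e:segment}
\sum_{i=0}^{s-1}\ell(f^i(x))\ge-o(N).
\end{equation}
Let $\delta>0$. For a function~$\psi$, put $A_m\psi:=\frac1m\sum_{i=0}^{m-1}\psi\circ f^i$ and $\psi^-:=\max\{-\psi,0\}$. By the ergodic theorem $A_m\ell\to\chi>0$ in~$L^1(\mu)$, so we can fix~$m$ such that $\int(A_m\ell)^-\dd\mu<\delta$. Fix~$R$ such that the right side of~\eqref{e:loss} is at most~$\delta N$ for large~$N$. Since $\ell_R\ge\ell$, Fact~IV gives $\sum_{y\in G}(A_m\ell_R)^-(y)\le\delta N$ for large~$N$.

The sums of~$\ell_R$ and of~$A_m\ell_R$ along an orbit segment differ by at most $2m\sup|\ell_R|$, and the points of our segment are distinct. So the left side of~\eqref{e:segment} is at least $-2\delta N-2m\sup|\ell_R|$. This proves~\eqref{e:segment}.

\partn{3}
Let $x_0,\dots,x_{n-1},x_n=x_0$ be the cycle of~$x_*$, and put $S_i:=\sum_{j<i}\ell(x_j)$. Since $S_n=0$, we can choose the starting point~$x_0$ so that $S_i\le0$ for every~$i$. Put
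\[
\eta:=\exp(-N^{3/4})\quad\text{and}\quad r:=\min_i\rho(x_i)e^{-S_i}.
\]
We prove that $r>\eta$ for large~$N$.

Suppose $r\le\eta$. Then for each~$i$ the ball $B_i:=\overline B(x_i,re^{S_i})$ has radius at most~$\eta$, and~$f$ maps it onto~$B_{i+1}$. For at least one~$i$ it does so with degree at least~$2$. If~$x_i$ is not in~$E$, then $\ell(x_i)\ge-CN^{2/3}$, so $\rho(x_i)>\eta$ by~\eqref{e:rho} and the degree is~$1$. Thus the degree~$D$ of~$f^n$ on~$B_0$ satisfies $2\le D\le d^{2d-2}$. The coefficient of~$z^D$ in the Taylor series of~$f^n$ at~$x_0$ is nonzero, so $M\le D$. This contradicts $M\to+\infty$.

\partn{4}
By part~3, the ball $B(x_i,\eta e^{S_i})$ contains no critical point. So by~\eqref{e:ell},
\[
\ell(x_i)\ge(2d-2)\bigl(S_i-N^{3/4}\bigr)-C.
\]
In particular, if $S_i\ge-o(N)$, then $\ell(x_i)\ge-o(N)$ and $S_{i+1}\ge-o(N)$. Starting from $S_0=0$, we apply this at each of the at most $2d-2$ visits of the cycle to~$E$, and we apply~\eqref{e:segment} to the segments before and between the visits. It follows that $\ell(x_*)\ge-o(N)$. This contradicts~\eqref{e:deep} and completes the proof of the Main Lemma.
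\end{proof}

\section{A parabolic point that is not isolated}\label{s:example}
In this section we prove Theorem~\ref{t:example}, with new notation. Put
\[
q:=p^3,\quad a:=p^4,\quad b:=p^5,\quad u:=p^{12},\quad y:=p^{18},
\]
so that $\Lambda=(p-1)a+b<q^2$, $\Lambda^2<u$ and $\Lambda^3<y$. Then
\[
f(z)=z+z^\Lambda+tz^q\psi(z)^y,\quad\text{where}\quad\psi(z):=z^u\cdot z^\Lambda+z^{pu}\cdot z.
\]

As in~\cite{Riv03,LRLb}, we study the iterates of~$f$ through the operator $Th:=h\circ f-h$. The term~$z^\Lambda$ produces a recursion by which the Newton polygon of each~$T^Nz$ is determined by those of the polynomials $f^{p^j}(z)-z$. The last term of~$f$ extends this to each~$T^N\psi$. Finally, $\psi$ is chosen so that its two terms compete at a dense set of radii.

For $s>0$ consider the valuation $v(\sum c_iz^i):=\min_i(-\log|c_i|+is)$ on~$k[z]$. For $N\ge0$ and $j\ge0$ put
\[
m_N:=T^Nz,\quad\Delta_j:=m_{p^j}=f^{p^j}(z)-z,\quad W(N):=v(m_N),\quad W_j:=W(p^j).
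\]
The numbers~$W(N)$ are functions of~$s$. They are finite, since~$T$ multiplies the degree of a nonconstant polynomial by~$\deg(f)$. We have $W(0)=s$ and $W(1)=\Lambda s$, and $v(Th)\ge v(h)+(\Lambda-1)s$ for every~$h$. So~$W(N)$ is strictly increasing in~$N$.

We have $T(h^p)=(Th)^p$ and $T^{p^j}h=h\circ f^{p^j}-h$. Hence for~$h$ in~$\Ok[z]$, and because $f(z)-z$ is in~$\Ok[z^q]$,
\begin{equation}\label{e:gap}
v(T^{p^j}h)\ge W_j\quad\text{and}\quad W(p^j+1)\ge qW_j.
\end{equation}
We also use the product rule
\begin{equation}\label{e:product}
T^N(h_1h_2)=\sum_{i,l}c_{il}\,T^ih_1\cdot T^lh_2,\quad\text{where}\quad(X+Y+XY)^N=\sum_{i,l}c_{il}X^iY^l.
\end{equation}

\subsection{The recursion}
\begin{lemm}\label{l:recursion}
Let $j\ge0$ and $\lfloor p^{j-2}\rfloor\le N<p^j$, and put $N':=(p-1)p^j+N$. Then
\[
W(N'+1)=v(T^{N'}z^\Lambda)=(p-1)aW_j+bW(N).
\]
In particular, $W_{j+1}<\Lambda W_j$.
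\end{lemm}

\begin{proof}
The last assertion is the case $N=p^j-1$. We proceed by induction on~$j$, so we know that $W_j\le\Lambda^2W(\lfloor p^{j-2}\rfloor)$. The claimed value is less than~$\Lambda W_j$. So we can work modulo the ideal of polynomials in~$\Ok[z]$ of valuation at least~$\Lambda W_j$, which is invariant under~$T$.

By~\eqref{e:product}, $T^{N'}(z^q\psi^y)$ is a combination of terms $m_i^q(T^l\psi)^y$ with $i+l\ge N'$. If $i>p^j$, such a term has valuation at least~$q^2W_j$, by~\eqref{e:gap}. Otherwise $l\ge N$, and its valuation is at least $yW(\lfloor p^{j-2}\rfloor)\ge y\Lambda^{-2}W_j$. All these terms are in the ideal, so $m_{N'+1}\equiv T^{N'}z^\Lambda$.

Put $x:=z^a$ and $\delta:=\Delta_j^a$. By~\eqref{e:gap} we have $T\delta\equiv0$, so $x\circ f^{ip^j}\equiv x+i\delta$. Since $\delta^{2p-1}\equiv0$, we get
\[
T^{(p-1)p^j}z^\Lambda=\sum_{i=0}^{p-1}z^\Lambda\circ f^{ip^j}
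\equiv\sum_{i\in\Fp}(x^p+i\delta^p)(x+i\delta)^{p-1}\equiv-\delta^{p-1}x^p+\delta^{2p-2}x.
\]
Applying~$T^N$ gives $T^{N'}z^\Lambda\equiv-\delta^{p-1}m_N^b+\delta^{2p-2}m_N^a$. The first term has the claimed valuation. That of the second is larger by $(p-1)a(W_j-W(N))>0$.
\end{proof}

For $N\ge1$ put $D(N):=W(N)-W(N-1)>0$, and put $D_n:=D(p^n)$. There is a unique pair $(j,r)$ such that $N=p^j-r$ and $p^{j-1}<N\le p^j$; we call it the \emph{type} of~$N$. Put
\[
\tau(N):=(p-1)p^{j+1}+N+1\quad\text{and, if $r\ge1$,}\quad\sigma(N):=(p-1)p^j+N+1.
\]
These integers are of types $(j+2,\,r-1+(p-1)p^j)$ and $(j+1,\,r-1)$, respectively. Lemma~\ref{l:recursion}, applied to~$N$ and~$N-1$, gives
\begin{equation}\label{e:moves}
D(\tau(N))=bD(N)\quad\text{and}\quad D(\sigma(N))=bD(N).
\end{equation}
Since $\sigma^r(N)=p^{j+r}$, applying~$\sigma$ repeatedly we obtain
\begin{equation}\label{e:transfer}
D_{j+r}=b^rD(N)\quad\text{and}\quad W_{j+r}=b^rW(N)+(p-1)a\sum_{i=0}^{r-1}b^{r-1-i}W_{j+i}.
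\end{equation}

\begin{lemm}\label{l:growth}
For every $s>0$, the sequence $W_n/\Lambda^n$ has a limit $\Gamma(s)>0$.
\end{lemm}

\begin{proof}
Every large~$n$ is of the form $j+r$ for a type $(j,r)$ with $j=O(\log n)$. So by~\eqref{e:transfer} we have $D_n\le b^nW_j\le n^{O(1)}b^n$. By Lemma~\ref{l:recursion}, $W_{n+1}=\Lambda W_n-bD_n$. As $b<\Lambda$, it follows that $W_n=\Gamma(s)\Lambda^n+O(n^{O(1)}b^n)$ for some $\Gamma(s)\ge0$. If $\Gamma(s)=0$, then $w_n:=W_n/b^n$ grows at most polynomially. But~\eqref{e:transfer} with $r=3$ gives $w_{j+3}\ge\frac12(w_j+w_{j+1}+w_{j+2})$ for large~$j$, so~$w_n$ grows exponentially.
\end{proof}

\begin{lemm}\label{l:dense}
Let $N\ge1$ and let~$J$ be an open subinterval of $(0,+\infty)$. Then there are integers $K$, $l$ and~$n$, with~$l$ arbitrarily large and $n\ge l+2$, such that $\Lambda^l/b^K$ is in~$J$ and $D_n=b^KD(N)$ for every~$s$.
\end{lemm}

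\begin{proof}
For an integer~$N'$ of type $(j,r)$, put $V(N'):=b^rD(N')=D_{j+r}$. By~\eqref{e:moves}, the map~$\sigma^2$ preserves~$V$ and $j+r$. The map~$\tau$ multiplies~$V$ by $b^{(p-1)p^j}$ and increases $j+r$ by more than $(p-1)p^j$. Both maps increase~$j$ by~$2$. If $j\ge2$, then~$\sigma^2$ is defined at~$\tau(N')$.

Starting from~$\tau(N)$, repeat the following~$m$ times: apply~$\tau$, and then apply either~$\tau$ or~$\sigma^2$. We obtain~$2^m$ identities $D_n=b^KD(N)$ with $n\ge K$, in which
\[
K=K_m+(p-1)\sum_{i=0}^{m-1}\epsilon_ip^{j_0+4i},\qquad\epsilon_i\in\{0,1\}.
\]
Here~$j_0$ depends only on~$N$, and $K_m\to+\infty$.

The number $\theta:=\log b/\log\Lambda$ is in~$(0,1)$, and it is irrational because $2p-1$ is prime to~$p$. For an integer $h\neq0$, the average of $\exp(2\pi\sqrt{-1}\,h\theta K)$ over the~$2^m$ choices has modulus
\[
\prod_{i=0}^{m-1}\bigl|\cos\bigl(\pi h\theta(p-1)p^{j_0+4i}\bigr)\bigr|.
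\]
This tends to~$0$, because for irrational~$\beta$ the distance from $p^{4i}\beta$ to~$\mathbb Z$ does not tend to~$0$. By Weyl's criterion, for every large~$m$ there are a choice of~$K$ and an integer~$l$ such that $\Lambda^l/b^K=\Lambda^{l-\theta K}$ is in~$J$. Since $0<\theta<1$, for large~$m$ the integer~$l$ is large and $l\le K-2\le n-2$.
\end{proof}

\subsection{The polynomials $T^N\psi$}
\begin{lemm}\label{l:access}
Let $N\ge0$ and let~$I$ be a compact subinterval of $(0,+\infty)$. Then for every large~$j$ and every~$s$ in~$I$,
\[
W(p^j+N+1)=-\log|t|+qW_j+y\,v(T^N\psi).
\]
\end{lemm}

\begin{proof}
We work modulo the polynomials of valuation at least~$aW_j$. By~\eqref{e:gap} we have $T^{p^j}z^\Lambda\equiv0$, $T(\Delta_j^q)\equiv0$, and
\[
T^{p^j}(z^q\psi^y)=\Delta_j^q\psi^y+(z+\Delta_j)^q(T^{p^j}\psi)^y\equiv\Delta_j^q\psi^y.
\]
Hence $m_{p^j+N+1}\equiv t\Delta_j^q(T^N\psi)^y$. Since $a>q$ and $W_j\to+\infty$ uniformly on~$I$, for large~$j$ the right side has valuation less than~$aW_j$.
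\end{proof}

\begin{lemm}\label{l:compete}
Let $1\le l\le n-2$ and put $N:=(p-1)p^{n+1}+p^n$. For every~$s$ such that $bD_n\neq(p-1)uW_l$, we have
\[
v(T^{N+p^l}\psi)=W(N)+uW_l+\min\{bD_n,\,(p-1)uW_l\}.
\]
\end{lemm}

\begin{proof}
Apply Lemma~\ref{l:recursion} with $j=n+1$ to each of $p^n-1$, $p^n$ and $p^n+1$. Together with~\eqref{e:gap}, this gives
\begin{align*}
v(T^Nz^\Lambda)&=W(N+1)=W(N)+bD_n,\\
v(T^{N+1}z^\Lambda)&=W(N+2)\ge W(N+1)+b(q-1)W_n.
\end{align*}
By~\eqref{e:gap} we have $W_n\ge q^2W_l$, and $b(q-1)q^2>u$. So $W(N+2)>W(N+1)+uW_l$, and we can work modulo the polynomials of valuation at least $W(N+2)$.

Expand $T^{N+p^l}$ of each of the products $z^u\cdot z^\Lambda$ and $z^{pu}\cdot z$ by~\eqref{e:product}. The terms with $i\ge p^n$ have valuation at least $uW_n\ge W_{n+2}\ge W(N+2)$. Since~$p^n$ divides~$N$, modulo~$X^{p^n}$ we have
\[
(X+Y+XY)^{N+p^l}\equiv X^{p^l}Y^N+(1+X^{p^l})Y^{N+p^l}.
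\]
The terms coming from $Y^{N+p^l}$ have valuation at least $W(N+2)$, because $p^l\ge2$. Therefore
\[
T^{N+p^l}\psi\equiv\Delta_l^u\,T^Nz^\Lambda+\Delta_l^{pu}\,m_N.
\]
These two terms have valuations $uW_l+W(N)+bD_n$ and $puW_l+W(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
Suppose there is a nondegenerate compact interval $I\subset(0,+\infty)$ that does not contain $-\log|w|$ for any periodic point~$w$. The zeros of~$\Delta_j$ are periodic points, so each~$W_j$ is an affine function of~$s$ on~$I$. By~\eqref{e:transfer} the same holds for each~$W(N)$, and by Lemma~\ref{l:access} for each $v(T^N\psi)$. The minimum of two affine functions whose difference changes sign is not affine. So by Lemma~\ref{l:compete}, for $1\le l\le n-2$ the function $bD_n-(p-1)uW_l$ does not take both signs on~$I$.

We claim that $D(N)/\Gamma$ is constant on~$I$ for every $N\ge1$. Suppose it takes distinct values at~$s_1$ and~$s_2$. By Lemma~\ref{l:dense}, there are $K$, $l$ and~$n$, with~$l$ arbitrarily large, such that $D_n=b^KD(N)$ and $(p-1)u\Lambda^l/b^{K+1}$ lies in a fixed compact interval strictly between these two values. By Lemma~\ref{l:growth}, at~$s_1$ and~$s_2$ we have
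\[
bD_n-(p-1)uW_l=b^{K+1}\Gamma\cdot\Bigl(\frac{D(N)}{\Gamma}-(1+o(1))\frac{(p-1)u\Lambda^l}{b^{K+1}}\Bigr).
\]
For large~$l$ the signs at~$s_1$ and~$s_2$ are opposite. This contradiction proves the claim.

Since $W(0)=s$ and $D(1)=(\Lambda-1)s$, the claim implies that on~$I$ each~$W(N)$ is a constant multiple of~$s$. So is $v(\psi)=(u+\Lambda)s$. By Lemma~\ref{l:access} with $N=0$, the nonzero constant $-\log|t|$ is then a constant multiple of~$s$ on~$I$. This is impossible, and the theorem is proved.
\end{proof}

\end{document}
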